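\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QHB}{\mathcal{QHB}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Rational homology ball fillings of Seifert fibered spaces]{Symplectic rational homology balls bounded by Seifert fibered spaces with $e_0<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all contact structures on small Seifert fibered spaces with $e_0\leq -2$ that are filled by symplectic rational homology balls: they are the Milnor fillable structures on the links listed by Bhupal and Stipsicz. This proves a conjecture of Etnyre, Ozbagci and Tosun, and removes its $L$-space hypothesis. For $e_0=-1$ we construct Liouville rational homology balls bounded by the Brieskorn spheres $\Sigma(2,3,7)$ and $\Sigma(2,3,13)$, and by infinitely many other small Seifert fibered spaces that are not $L$-spaces. This answers a question of the same authors.
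\end{abstract}

\maketitle

\section{Introduction}

Many Seifert fibered spaces bound smooth rational homology balls, but few bound symplectic ones, and it is the symplectic ones that are needed for symplectic rational blowdowns. For Milnor fillable contact structures, their existence was studied by Lisca \cite{Lisca}, by Stipsicz, Szab\'o and Wahl \cite{SSW}, and by Bhupal and Stipsicz \cite{BS}. Etnyre, Ozbagci and Tosun \cite{EOT} took up the problem for arbitrary contact structures on small Seifert fibered spaces.

They solved it when $e_0\leq -3$, conjectured the answer for $L$-spaces with $e_0=-2$, and asked whether a small Seifert fibered space with such a filling can fail to be an $L$-space. In this article we extend their classification to all $e_0\leq -2$, and we show that the answer to their question is yes.

\subsection{Fillings of small Seifert fibered spaces}

Given $e_0\in\Z$ and $r_i\in(0,1)\cap\Q$, let $Y(e_0;r_1,\dots,r_n)$ be the result of $e_0$-surgery on an unknot and $(-1/r_i)$-surgery on $n$ of its meridians. It is called \emph{small} if $n=3$. Expanding each $-1/r_i$ as a continued fraction presents it as the boundary of a plumbing on a star-shaped graph $\Gamma$ with $n$ legs. The graph is negative definite exactly when $e_0+\sum r_i<0$. In that case the manifold is a singularity link and carries the Milnor fillable contact structure $\xi_{can}$.

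Let $\QHB$ be the set of small Seifert fibered spaces given by the ten families of graphs in \cite[Figure~1]{BS}. Bhupal and Stipsicz proved that, for a negative definite three-legged graph with $e_0\leq-2$, the structure $\xi_{can}$ has a symplectic rational homology ball filling if and only if the manifold is in $\QHB$. For the other contact structures the following was known. The terms consistent and mostly consistent are recalled in Section~\ref{diagrams}.

\begin{theorem}[Etnyre--Ozbagci--Tosun 2024, {\cite[Theorems~1.3 and~1.6]{EOT}}]\label{old}
Let $\xi$ be a contact structure on $Y=Y(e_0;r_1,r_2,r_3)$ with a symplectic rational homology ball filling. If $e_0\leq-3$, then $Y\in\QHB$. If $Y\in\QHB$, then $\xi$ is contactomorphic to $\xi_{can}$. If $e_0=-2$ and $Y$ is an $L$-space, then $\xi$ is consistent or mostly consistent.
\end{theorem}

Conjecture~1.7 of \cite{EOT} predicts that the mostly consistent structures never occur. This was confirmed for spaces with complementary legs in \cite{EOT2}, and further obstructions coming from Gompf's $\theta$-invariant appear in \cite{ACM, BO}. Our main result settles the conjecture and covers the non-$L$-spaces too.

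\begin{theorem}\label{main}
Let $\xi$ be a contact structure on $Y=Y(e_0;r_1,r_2,r_3)$, where $e_0\leq-2$. A symplectic rational homology ball filling of $(Y,\xi)$ exists if and only if $Y\in\QHB$ and $\xi$ is contactomorphic to $\xi_{can}$.
\end{theorem}

The proof occupies Section~\ref{minus2}. For $L$-spaces it starts from the classification of tight contact structures by Wu and Ghiggini. For non-$L$-spaces it also uses the preprints \cite{CM1, CM2} of Cavallo and Matkovi\v{c}. Combining \cite{CM1} with the method of \cite{EOT} gives the following statement for more singular fibers, which is proved in Section~\ref{minus3}.

\begin{theorem}\label{morelegs}
Let $Y=Y(e_0;r_1,\dots,r_n)$ be negative definite with $n\geq4$ and $e_0\leq-3$. A symplectic rational homology ball filling of $(Y,\xi)$ exists if and only if $\Gamma$ lies in one of the three four-legged families of \cite[Figure~2]{BS} and $\xi$ is contactomorphic to $\xi_{can}$.
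\end{theorem}

\subsection{Brieskorn spheres and other non-$L$-spaces}

Gompf conjectured that no nontrivial Brieskorn homology sphere bounds a pseudoconvex domain in $\C^2$. Question~1.19 of \cite{EOT} asks whether some small Seifert fibered space that is not an $L$-space bounds a symplectic rational homology ball. A negative answer was proposed there as a route to Gompf's conjecture.

The evidence so far has pointed to a negative answer. By \cite[Theorem~1.16]{EOT}, the sphere $\Sigma(p,q,pqk+1)$ has no such filling if $(p,q)\neq(2,3)$. Alfieri, Cavallo and Matkovi\v{c} \cite{ACM} excluded such fillings of $\xi_{can}$ on all Brieskorn spheres except $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ and $\Sigma(2,3,6k+1)$. Cavallo \cite{Cavallo} showed that the Akbulut--Kirby Mazur manifolds bounded by three of these exceptions are not symplectic fillings. Nevertheless, examples exist.

\begin{theorem}\label{examples}
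The contact manifolds $(\Sigma(2,3,7),\xi_{can})$ and $(\Sigma(2,3,13),\xi_{can})$ bound Liouville domains that are rational homology balls. For every $m\geq1$, so does some contact structure on
\[
Y_m=Y\left(-1;\frac12,\frac13,\frac{m^2-m+1}{7m^2-6m+6}\right),
\]
the result of $-m^2/(m^2-m+1)$ surgery on the right-handed trefoil. None of these manifolds is an $L$-space.
\end{theorem}

Here $Y_1=\Sigma(2,3,7)$, and the $Y_m$ are distinct because $|H_1(Y_m)|=m^2$. The fillings are built in Section~\ref{minus1}.

\begin{remark}
Our fillings admit no Stein structure, so they do not contradict Gompf's conjecture. In fact $\Sigma(2,3,7)$ bounds no Stein rational homology ball. Such a ball would be an integral homology ball, which the Rokhlin invariant forbids.
\end{remark}

\begin{remark}
The wording of \cite[Theorem~1.4]{BS} does not exclude $e_0=-1$, but its proof starts from the main theorem of \cite{SSW}, which concerns graphs without $(-1)$-vertices. We use it only for $e_0\leq-2$. Theorem~\ref{examples} shows that its assertion about symplectic fillings needs this restriction. Its assertion about smoothings is unaffected.
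\end{remark}

We do not obtain a classification for $e_0\geq-1$. In particular, we leave the following open.

\begin{question}
Does any of $\Sigma(3,4,5)$, $\Sigma(2,5,7)$, or $\Sigma(2,3,6k+1)$ with $k\geq3$ bound a symplectic rational homology ball?
\end{question}

\subsection{Outline}

Section~\ref{bg} collects background, and Section~\ref{minus3} carries out the splitting argument of \cite{EOT} for any number of legs. That argument stops at the mostly consistent structures, because the third leg is attached along the torus that one would like to split.

Section~\ref{minus2} gets around this by passing to a finite cover of the filling $W$. In the cover, bypasses can be slid past the third leg to form an overtwisted disk, unless one of a specific list of meridians is null-homologous in $W$. Donaldson's theorem then shows that none of these meridians is null-homologous, except in one configuration, where splitting does apply. The first step extends Gompf's observation \cite[Section~5]{Gompf} that a knot with stabilizations of both signs gives rise to overtwisted covers. Overtwisted covers were used to restrict fillings of lens spaces by Fossati \cite{Fossati}.

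Section~\ref{minus1} proves Theorem~\ref{examples} and is independent of the other sections.

\section{Background and preliminary results}\label{bg}

Here we set up surgery diagrams and record the tools used for Theorems~\ref{main} and~\ref{morelegs}. We use convex surface theory as in \cite{Honda1}. A weak filling of a rational homology sphere can be deformed into a strong one \cite{OO}, so we do not distinguish the two.

\subsection{Legendrian surgery diagrams}\label{diagrams}

Let $e_0\leq-2$. Write $c$ for the central vertex of $\Gamma$ and $-a_v$ for the framing of a vertex $v$. We call $a_v\geq 2$ the \emph{weight} of $v$. Orient the unknots of the plumbing diagram so that adjacent ones have linking number $+1$, and let $\mu_v$ be their meridians. Realize them as Legendrian unknots with $\tb=-1$, each a Legendrian meridian of its neighbors. Stabilize the one for $v$ a total of $a_v-2$ times to get a knot $K_v$. Attaching Stein handles along the $K_v$ gives a Stein structure on the plumbing $X$ and a contact structure on $Y$.

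A part of the diagram is \emph{consistent} if its stabilizations all have one sign. The diagram is \emph{mostly consistent} if every leg is consistent and the whole diagram is not.

\begin{theorem}[Wu \cite{Wu}, Ghiggini \cite{Ghiggini}, Cavallo--Matkovi\v{c} {\cite[Theorem~1.1]{CM1}}]\label{classification}
If $\Gamma$ is negative definite and $e_0\leq-2$, then every symplectically fillable contact structure on $Y$ is given by one of these diagrams.
\end{theorem}

Wu treats $n=3$ with $e_0\leq-3$, and Ghiggini treats $n=3$ with $e_0=-2$ when $Y$ is an $L$-space.

In this setting the two consistent diagrams give $\xi_{can}$ and its conjugate. Indeed, $\xi_{can}$ is filled by a Stein deformation of the resolution \cite{BdO}. Since Gompf's invariant $\theta=c_1^2-2\chi-3\sigma$ depends only on the boundary \cite{Gompf}, a diagram for $\xi_{can}$ has the same $c_1^2$ as a consistent one. Every entry of the inverse intersection matrix is negative, so all other diagrams have larger $c_1^2$; compare \cite[Section~3]{EOT}.

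We also use two standard facts; see \cite{Honda1} and \cite[Sections~2.1 and~2.3]{EOT}. First, consider a chain of unknots that begins with a Legendrian knot $L$ or a stabilization of it. Surgery on this chain replaces a standard neighborhood $N(L)$ by a tight solid torus, whose basic slices all have one sign exactly when the chain is consistent. Second, the lens space given by a linear diagram is universally tight exactly when the diagram is consistent, or equivalently when all of its basic slices have one sign.

\subsection{Decomposing symplectic fillings}

A convex torus $T$ of dividing slope $s$ is \emph{mixed} if it lies between two basic slices of opposite signs. Its \emph{exceptional slopes} are the Farey neighbors of $s$ outside the closed interval of slopes covered by the two slices.

\begin{theorem}[Christian--Menke 2018, \cite{ChM}; see {\cite[Section~2.4]{EOT}}]
Let $W$ be a symplectic filling of $(Y,\xi)$ and let $T\subset Y$ be a mixed torus. Then $W$ is obtained by attaching a round $1$-handle to a symplectic manifold $W'$, where $\partial W'$ results from cutting $Y$ along $T$ and Dehn filling both new boundary tori along one exceptional slope.
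\end{theorem}

\begin{corollary}\label{split}
Suppose that, for every exceptional slope, both sides of $T$ are Dehn filled to rational homology spheres. Then $b_2(W)>0$.
\end{corollary}

\begin{proof}
The group $H_2(W,W';\Q)\cong\Q$ is generated by the core annulus of the round handle. Its boundary lies in $\partial W'$ and so is rationally null-homologous. Hence $H_2(W;\Q)\to H_2(W,W';\Q)$ is onto.
\end{proof}

\subsection{Bypasses}

An embedded arc in a convex surface is \emph{admissible} if it is transverse to the dividing set and meets it exactly at its endpoints and at one interior point. We need two standard properties of bypasses.
\begin{enumerate}
\item[(B1)] If an admissible arc has a bypass on one side, then so does any arc isotopic to it through admissible arcs, after Legendrian realization. The new bypass lies near the union of the surface and the old bypass. This follows from Giroux flexibility.
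\item[(B2)] Bypasses attached along the same arc from opposite sides, and otherwise disjoint, form an overtwisted disk.
\end{enumerate}

\subsection{Lattice embeddings}

The next lemma is the form of Donaldson's obstruction used in \cite{SSW}, stated for arbitrary rotation numbers. Let $\ell$ be the number of vertices of $\Gamma$. Give $\Z^\ell$ the positive definite dot product, and let $\kappa\colon\Z^\ell\to\Z$ be the sum of the coordinates.

\begin{lemma}\label{embed}
Suppose $\Gamma$ is negative definite and the contact structure $\xi$ given by a diagram has a symplectic rational homology ball filling $W$. Then the vertices can be identified with vectors of $\Z^\ell$ so that
\[
v\cdot v=a_v,\qquad \kappa(v)=\rot(K_v),
\]
and distinct vertices have product $-1$ if adjacent and $0$ otherwise. Let $\{v^*\}$ be the dual basis of $\Q^\ell$. If $\mu_v=0$ in $H_1(W;\Z)$, then $v^*\in\Z^\ell$.
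\end{lemma}

\begin{proof}
The closed manifold $Z=X\cup_Y(-W)$ is negative definite with $b_2=\ell$. By \cite{Donaldson} we may identify $H_2(Z)/\mathrm{torsion}$, with the negative of its intersection form, with $\Z^\ell$. Computing $\theta(\xi)$ from $W$ gives $-2$, and computing it from $X$ then gives $c_1^2(X)=-\ell$.

The spin$^c$ structures of $X$ and $W$ agree on $Y$, so they glue. The first Chern class of the result is a characteristic vector of norm $\ell$, so all of its coordinates are $\pm1$. After changing the signs of some basis vectors it equals $\kappa$. Its value on $v$ is $\rot(K_v)$ by \cite{Gompf}.

If $\mu_v$ bounds a surface in $W$, then the union of that surface with the cocore of the handle on $K_v$ represents $\pm v^*$.
\end{proof}

\section{Seifert fibered spaces with $e_0\leq-3$}\label{minus3}

This section proves Theorem~\ref{morelegs}. The argument is that of \cite[Proposition~5.1]{EOT}, arranged so that it applies to any number of legs and also gives information when $e_0=-2$.

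\begin{proposition}\label{legs}
Let $\Gamma$ be negative definite with $e_0\leq-2$. If the contact structure given by a diagram has a symplectic rational homology ball filling, then the union of the central unknot with any one leg is consistent.
\end{proposition}

\begin{proof}
Let $U$ be the unknot with $\tb=-1$ from which $K_c$ is obtained, and measure slopes in the surgery coordinates of $U$. The surgeries on $K_c$ and on leg $i$ replace $N(U)$ by a solid torus, described by the minimal Farey path
\[
e_0+r_i=s_0<s_1<\dots<s_q=-1.
\]
If the chain is not consistent, this solid torus contains a mixed torus of slope $s_l$ for some $0<l<q$.

An exceptional slope $e$ is a Farey neighbor of $s_l$ outside $[s_{l-1},s_{l+1}]$. Farey edges do not cross and the path is minimal, so $e\notin[s_0,-1]$. There is an edge from $-1$ to $\infty$, so $e\notin(-1,\infty)$. Thus $e=\infty$ or $e<s_0$.

Filling the inner side along $e$ gives a rational homology sphere because $e\neq s_0$. Filling the outer side gives $e$-surgery on $U$ together with the surgeries on the other legs. This is a rational homology sphere because $e=\infty$ or $e+\sum_{j\neq i}r_j<0$. Corollary~\ref{split} now gives a contradiction.
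\end{proof}

\begin{proof}[Proof of Theorem~\ref{morelegs}]
Suppose $\xi$ has such a filling. By Theorem~\ref{classification} it is given by a diagram. Since $e_0\leq-3$, the knot $K_c$ is stabilized at least once, so Proposition~\ref{legs} makes the whole diagram consistent. Hence $\xi$ is contactomorphic to $\xi_{can}$. For $\xi_{can}$ the theorem is \cite[Theorem~1.6]{BS}.
\end{proof}

\section{Seifert fibered spaces with $e_0=-2$}\label{minus2}

This section proves Theorem~\ref{main}. Until Section~\ref{conclusion}, the space $Y=Y(-2;r_1,r_2,r_3)$ is negative definite and $\xi$ is given by a mostly consistent diagram.

The \emph{root} of a leg is its vertex of weight at least $3$ closest to $c$, if there is one. The \emph{tail} of the leg consists of the root and all the vertices after it. The \emph{sign} of a root or tail is the sign of the stabilizations on its leg. Roots of both signs exist.

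\subsection{A convex decomposition}\label{decomp}

Number the legs in any way such that legs $1$ and $2$ have roots of opposite signs. Let $d_1,d_2\geq1$ be the distances of these roots from $c$. Leg $i$ begins with exactly $d_i-1$ vertices of weight $2$, so
\begin{equation}\label{range}
d_i<\frac1{1-r_i}<d_i+1\qquad(i=1,2).
\end{equation}

Let $T$ be the boundary of a standard neighborhood of $K_c$, with meridian $f$ and Seifert longitude $\lambda$. Its two dividing curves have class $\sigma=f-\lambda$. We say that $f+t\sigma$ has \emph{slope} $t$, so the dividing slope is $\infty$. Take an invariant neighborhood $T\times[-2,2]$, with $K_c$ on the positive side and with ruling curves of class $f$. The ruling curves are Legendrian meridians of $K_c$ with $\tb=-1$. We may therefore build the three legs on ruling curves $L_1,L_2,L_3$ at the levels $-2,2,0$, respectively.

After the surgery on $K_c$, the complement of $T\times(-1,1)$ consists of two tight solid tori $N_1$ and $N_2$. Their meridians are $\lambda=f-\sigma$ and $2f-\lambda=f+\sigma$. The knot $L_i$ is a core of $N_i$, and its contact longitude is $f-(f\mp\sigma)=\pm\sigma$. So $N_i$ is a standard neighborhood of $L_i$, and the surgeries on leg $i$ replace it by a solid torus $V_i$. Put $T_i=\partial V_i$. The rest of $Y$ is $T\times[-1,1]$, modified only in a thin neighborhood of $L_3$.

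The relations in $H_1(Y)$ at the vertices of weight $2$ give the following.
\begin{enumerate}
\item[(M)] For $0\leq q\leq d_i$, the meridian of the vertex at distance $q$ from $c$ along leg $i$ is homologous to $f-q\sigma$ on $T_1$ if $i=1$, and to $f+q\sigma$ on $T_2$ if $i=2$.
\end{enumerate}

The meridional slopes of $V_1$ and $V_2$ are $-1/(1-r_1)$ and $1/(1-r_2)$. The dividing slopes inside each run from $\infty$ to the meridional slope without passing through $0$. By \eqref{range}, the outermost basic slice $B_i\subset V_i$ has inner slope $-d_1-1$ if $i=1$, and $d_2+1$ if $i=2$.

If we omit the third leg, we get a lens space with an inconsistent diagram. Since each $V_i$ has basic slices of only one sign, $B_1$ and $B_2$ have opposite signs in
\[
B=B_1\cup(T\times[-1,1])\cup B_2 .
\]

In one situation the third leg can be moved out of $B$.

\begin{lemma}\label{adjacent}
If two roots of the same sign are adjacent to $c$, then $(Y,\xi)$ has no symplectic rational homology ball filling.
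\end{lemma}

\begin{proof}
Say these roots are positive and lie on legs $1$ and $3$. Then $d_1=1$, and $B_1$ is the complement in $N_1$ of a standard neighborhood $N'$ of the positive stabilization $S_+(L_1)$. Let $F$ be a ruling curve of class $f$ on $\partial N'$. It has $\tb=-2$ and is Legendrian isotopic to the core $S_+(L_1)$ of $N'$.

Take a convex annulus from $L_3$ to $F$ in $(T\times[-1,0])\cup B_1$. Its dividing set has two endpoints on $L_3$ and four on $F$. The knot $L_3$ does not destabilize, so there is exactly one boundary-parallel dividing arc, and it lies along $F$. Hence $F$ is isotopic, near the annulus, to a stabilization of $L_3$. Comparing rotation numbers in $S^3$ shows that this is $S_+(L_3)$.

The whole third leg lies in a thin neighborhood of $S_+(L_3)$, so we can isotope it to lie just inside $N'$. Then $B$ embeds in $(Y,\xi)$, and $T_2$ is a mixed torus whose exceptional slopes are the integers in $[-1,d_2]$.

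A Dehn filling of $V_2$ fails to be a rational homology sphere only for the slope $1/(1-r_2)>d_2$. On the other side, the slope $1/(1-r)$ corresponds to $(-1/r)$-surgery on $L_2$. The only failure there is at $r=2-r_1-r_3$, which is the slope $-1/(1-r_1-r_3)$. This is less than $-1$, because $r_1,r_3<1/2$. So Corollary~\ref{split} applies.
\end{proof}

\subsection{Overtwisted covers}

In general we cannot find a mixed torus. The next proposition recovers a homological consequence of splitting without one.

\begin{proposition}\label{cover}
Let $W$ be a symplectic filling of $(Y,\xi)$ with $H_1(W;\Z)$ finite, and let $x$ and $y$ be roots of opposite signs. Then $\mu_v=0$ in $H_1(W;\Z)$ for some vertex $v$ on the path from $x$ to $y$, endpoints included.
\end{proposition}

\begin{proof}
Use Section~\ref{decomp} with $x$ on leg $1$ and $y$ on leg $2$. Choose a flat structure on $T$ in which the ruling curves are straight and the dividing curves are straight and evenly spaced. For $z$ on the dividing set and $t\in\R$, let $\alpha(z,t)$ be the straight path with midpoint $z$ and displacement $f+t\sigma$. It meets the dividing set only at its midpoint and endpoints. It is embedded, except that its endpoints coincide when $t\in\Z$.

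Put $t_1=-d_1-\frac12$ and $t_2=d_2+\frac12$. A closed curve of slope $t_i$ meets the dividing set of $T_i$ four times, and meets that of the inner boundary of $B_i$ twice. By the Imbalance Principle \cite{Honda1}, $B_i$ contains a bypass for $T_i$ along an arc $\alpha(z_i,t_i)$.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose that $z_1$ and $z_2$ lie over the same dividing curve of $T$. Consider a regular cover of $Y$, or of $B$, in which none of the curves on $T_1$ and $T_2$ listed in {\rm(M)} lifts to a closed curve. Then this cover is overtwisted.}
\smallskip

Choose $z$ on that dividing curve so that the ruling curve $\alpha(z,0)$ stays away from the third leg. Then $\alpha(z,0)\times[-1,1]$ lies in the unmodified part of $T\times[-1,1]$. Since $f$ does not lift to a closed curve, this annulus lifts to an embedded rectangle in an invariant region. The rectangle joins admissible arcs $\widetilde\alpha_1$ and $\widetilde\alpha_2$, lying on components $\widetilde T_1$ and $\widetilde T_2$ of the preimages of $T_1$ and $T_2$.

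Deform $\alpha(z,0)$ on $T_i$ by moving $z$ to $z_i$ along the dividing curve and then moving $t$ from $0$ to $t_i$. Lift this deformation to $\widetilde T_i$, starting at $\widetilde\alpha_i$. The integers $t$ that we pass give precisely the curves in (M). None of them lifts to a closed curve, so every lifted path is embedded and hence admissible.

The last lifted arc has a bypass, namely a lift of the one in $B_i$. By (B1), $\widetilde\alpha_i$ has a bypass on the side covering $V_i$. Extending one of the two bypasses across the rectangle and applying (B2) proves the claim.

Next we check that $z_1$ and $z_2$ do lie over the same dividing curve. Suppose they do not. Cut $B$ along $T_2$ and reglue by the translation through $f/2$. This exchanges the dividing curves and reverses the coorientation of the contact structure on $B_2$. In the new thickened torus the two basic slices have equal signs, so it is universally tight \cite{Honda1}. But $z_1$ and $z_2$ now lie over the same curve, and the claim makes the universal cover overtwisted. This is a contradiction.

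Finally, let $\widetilde W\to W$ be the cover with deck group $H_1(W;\Z)$. It is a compact symplectic manifold with convex boundary, so every component of $\partial\widetilde W$ is tight \cite{Eliashberg}. By the claim, some curve in (M) lifts to a closed curve. That curve is null-homologous in $W$.
\end{proof}

\subsection{Meridians in a rational homology ball}

By Lemma~\ref{embed}, the vertex given by Proposition~\ref{cover} has an integral dual vector. We now show that this can be ruled out whenever Lemma~\ref{adjacent} does not apply.

\begin{proposition}\label{lattice}
Suppose that $\Gamma$ is embedded in $\Z^\ell$ with the products and values of $\kappa$ given in Lemma~\ref{embed}. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Two roots of the same sign are adjacent to $c$.
\item[(b)] There are roots $x,y$ of opposite signs such that $v^*\notin\Z^\ell$ for every vertex $v$ on the path from $x$ to $y$, endpoints included.
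\end{enumerate}
\end{proposition}

\begin{proof}
The $k$ vertices of weight $2$ around $c$ will turn out to use $k+1$ basis vectors. Discarding these coordinates forces a linear relation among the other vertices, and we read off fractional coordinates of the dual vectors from it.

\smallskip
\noindent\textbf{Step 1: Coordinates.}
For $v$ in a tail of sign $\epsilon$, put $w_v=\epsilon v$. Then $w_v\cdot w_v-\kappa(w_v)=2$. So exactly one coordinate of $w_v$ belongs to $\{-1,2\}$, and all the others belong to $\{0,1\}$.

Let $R$ be the subtree of vertices that lie in no tail. Each has weight $2$ and $\kappa=0$, so it is a difference of two basis vectors. A neighbor of $c$ in $R$ shares exactly one basis vector with $c$. Two such neighbors are orthogonal, so they cannot share the same one. Hence $R$ is a chain, and we may number it so that
\[
R=\{v_1,\dots,v_k\},\qquad v_i=g_i-g_{i-1},\qquad c=v_j,
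\]
where $g_0,\dots,g_k$ are distinct basis vectors. Each root $u$ is adjacent to one vertex $v_p$, with $p=p(u)\in\{1,j,k\}$.

For a vector $w$, call $\pi(w)=(w\cdot g_0,\dots,w\cdot g_k)$ its \emph{pattern}, and let $\overline w$ be its projection to the other $\ell-k-1$ coordinates. A tail vertex $v$ that is not a root is orthogonal to $R$. So $\pi(w_v)$ is zero or $(1,\dots,1)$, and in the second case we call $v$ \emph{full}. For a root $u$, the pattern $\pi(w_u)$ is constant except for a jump by $-\epsilon$ from position $p-1$ to position $p$. With exponents denoting repetition, the possibilities are
\begin{equation}\label{patterns}
\begin{array}{llll}
\epsilon=+: & (1^p,0^{k+1-p}), & (2,1^k)\text{ if }p=1, & (0^k,-1)\text{ if }p=k;\\[2pt]
\epsilon=-: & (0^p,1^{k+1-p}), & (1^k,2)\text{ if }p=k, & (-1,0^k)\text{ if }p=1.
\end{array}
\end{equation}
We call the roots in the last column \emph{reversed}.

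\smallskip
\noindent\textbf{Step 2: A nonnegative relation.}
For a reversed root $u$, put $b_u=-\sum w_v$. The sum runs over the part of its tail before the first full vertex, or over the whole tail if it has no full vertex. For all other tail vertices put $b_v=w_v$. The $b_v$ and the $v_i$ together form a basis of $\Q^\ell$, and every $\pi(b_v)$ is nonnegative.

Let $u$ be reversed and let $v\neq u$ occur in the sum for $b_u$. Then $b_u\cdot b_v$ is $1-a_v$ if $v$ is the last term, and $2-a_v$ otherwise. It follows that distinct $b_v,b_{v'}$ have nonpositive product, with one exception: a reversed root and the first full vertex of its tail have product $1$. Call this a \emph{special pair}. The patterns of a special pair also have product $1$. Therefore
\begin{equation}\label{obtuse}
\overline b_v\cdot\overline b_{v'}=b_v\cdot b_{v'}-\pi(b_v)\cdot\pi(b_{v'})\leq0\qquad\text{for all }v\neq v'.
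\end{equation}

Let $G$ be the graph on the tail vertices in which $v$ and $v'$ are joined when \eqref{obtuse} is strict. The products just computed show two things.
\begin{enumerate}
\item[(G1)] If $\pi(b_v)\cdot\pi(b_{v'})>0$, then $v$ and $v'$ are joined unless they form a special pair.
\item[(G2)] Each tail is connected in $G$, except that a reversed root followed immediately by a full vertex may be separated from the rest of its tail.
\end{enumerate}

The $\ell-k$ vectors $\overline b_v$ lie in a space of dimension $\ell-k-1$, so there is a nontrivial relation $\sum m_v\overline b_v=0$. Move its negative terms to the other side. By \eqref{obtuse} the two equal sides have nonpositive product, so both vanish. We may thus assume that all $m_v\geq0$. Pairing the relation with the vectors $\overline b_v$ for which $m_v=0$ shows that $S=\{v: m_v>0\}$ is a union of components of $G$.

Now $\sum m_vb_v=\sum_{i=0}^k h_ig_i$, where the $h_i$ are nonnegative and not all zero. Rescale so that $\sum h_i=1$, and put $H_i=h_i+\dots+h_k$. Then
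\[
g_0=\sum_v m_vb_v-\sum_{i=1}^kH_iv_i .
\]
A root $u$ occurs in no $b_v$ other than $b_u$, so
\begin{equation}\label{duals}
v_i^*\cdot g_0=-H_i,\qquad u^*\cdot g_0=\pm m_u\quad\text{for each root }u.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Full vertices.}
Suppose that there is a full vertex. By (G1), all full vertices lie in one component $G_0$ of $G$. By (G1) and (G2), a vertex outside $G_0$ can only be a reversed root $u$ followed immediately by a full vertex $z$.

For such a root $b_u=-w_u$. Any vertex joined to $u$ has nonzero pattern, and so is joined to $z$ as well. Hence, if $u\notin G_0$, then $u$ is isolated in $G$, and $\overline b_u$ is orthogonal to every vertex of $\Gamma$ except $u$. As $\overline b_u\cdot\overline b_u=a_u-1\geq2$, we get $u\notin S$ and $u^*\cdot u^*=1/(a_u-1)<1$. In particular $u^*\notin\Z^\ell$.

So if there is a full vertex, then $S=G_0$, every $h_i$ is positive, and every root outside $S$ has a nonintegral dual.

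\smallskip
\noindent\textbf{Step 4: The case $h_0>0$ and $h_k>0$.}
Here $0<H_i<1$ for $1\leq i\leq k$, so no $v_i^*$ is integral. A root $u\in S$ has $0<m_u\leq1$. Equality would force $(h_0,\dots,h_k)=\pi(b_u)$ to have only one nonzero entry, so $m_u<1$ and $u^*$ is not integral.

If there is a full vertex, Step~3 deals with the roots outside $S$. If there is none, then all roots lie in $S$ by (G1), since each $\pi(b_u)$ is positive in position $0$ or in position $k$. Thus (b) holds for any two roots of opposite signs.

\smallskip
\noindent\textbf{Step 5: The case $h_0h_k=0$.}
Negating all vertices and reversing the order of the $g_i$ exchanges the two signs and exchanges $h_0$ with $h_k$. So we may assume $h_k=0$. By Step~3 there are no full vertices, and $S$ is a union of tails.

By \eqref{patterns}, a root $u\in S$ is either positive with $\pi(w_u)=(1^p,0^{k+1-p})$, or negative with $p=1$ and $\pi(w_u)=(-1,0^k)$. In both cases $\pi(u)=\pi(b_u)=(1^p,0^{k+1-p})$. Let $l$ be the largest $p(u)$ among these roots. Then $h_i>0$ exactly when $i<l$.

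Let $\Phi$ be the subtree of $\Gamma$ with vertex set $S\cup\{v_1,\dots,v_l\}$. We claim that $\Phi$ is not a chain. Replace $v_l$ by $-g_{l-1}$. This lowers its norm to $1$ and changes no other product in $\Phi$. The resulting vectors are dependent, because $\sum m_vb_v$ lies in the span of $g_0,\dots,g_{l-1}$. As in Step~2, and since $\Phi$ is connected, there is a relation
\[
\nu\, g_{l-1}=\sum_{v\in\Phi\setminus\{v_l\}}\nu_v\,v
\]
with all coefficients positive. Applying $\kappa$ gives $\nu\leq\sum\nu_v(a_v-2)$. Pairing the relation with the sum of all these vectors gives
\[
\nu(1-\deg v_l)+\sum\nu_v(a_v-\deg v)=0,
\]
where degrees are taken in $\Phi$. In a chain all degrees are at most $2$ and some degree is smaller, so we would get $\nu>\sum\nu_v(a_v-2)$. This proves the claim.

So $\Phi$ contains $c$ and all three of its neighbors. If $j<k$, this gives $l>j$. Since $l\in\{1,j,k\}$ and $l\geq j$, we have $l=k$ in all cases.

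By (G1), a root $u\notin S$ would have $\pi(b_u)=(0^k,1)$, and so would be adjacent to $v_k$. If $j=k$, this is impossible because $\Phi$ contains the neighbors of $c$. If $j<k$, it is impossible because only one root is adjacent to $v_k$, and that root is in $S$. Hence all roots lie in $S$.

Every negative root $u$ therefore has $w_u\cdot g_0=-1$, and all other coordinates of $w_u$ are nonnegative. Two such vectors are not orthogonal. So there is exactly one negative root $y$, and it is adjacent to $v_1$.

If $j=k$, then $c$ is adjacent to two roots other than $y$. Both are positive, and (a) holds. If $j<k$, then $c$ is adjacent to a root $x\neq y$, which is positive. The path from $y$ to $x$ is $y,v_1,\dots,v_j,x$. We have $0<H_i<1$ for $1\leq i\leq j$, since $h_0$ and $h_{k-1}$ are positive. Also $m_x,m_y>0$ and $m_x+m_y\leq h_0\leq1$. By \eqref{duals}, (b) holds.
\end{proof}

\begin{remark}
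The existence of the embedding is not itself contradictory. Take $v_i=g_i-g_{i-1}$ for $i=1,2,3$, with $c=v_2$, and three further basis vectors $e_1,e_2,e_3$. Adding the vectors
\[
g_0-e_2+e_3,\quad g_0+g_1+g_2-e_3,\quad e_2+e_3-e_1,\quad -(g_2+g_3+2e_1+e_2+e_3)
\]
embeds a mostly consistent diagram for $Y(-2;\frac35,\frac{11}{19},\frac18)$ in $\Z^7$. This contact structure has $\theta=-2$, and Lemma~\ref{adjacent} does not apply to it. It is excluded by Proposition~\ref{cover}.
\end{remark}

\subsection{The classification}\label{conclusion}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
If $Y\in\QHB$, then $\xi_{can}$ has the required filling by \cite{BS}. Conversely, let $W$ be a symplectic rational homology ball filling of $(Y,\xi)$. By Theorem~\ref{old} we may assume $e_0=-2$. Since $Y$ is a rational homology sphere, $\sum r_i\neq2$.

Suppose $\sum r_i<2$. By Theorem~\ref{classification} and Proposition~\ref{legs}, $\xi$ is given by a consistent or mostly consistent diagram. If the diagram is mostly consistent, apply Proposition~\ref{lattice} to the embedding of Lemma~\ref{embed}. Alternative (a) contradicts Lemma~\ref{adjacent}. Alternative (b) contradicts Proposition~\ref{cover} together with the last statement of Lemma~\ref{embed}. So the diagram is consistent and $\xi$ is contactomorphic to $\xi_{can}$. Then $Y\in\QHB$ by \cite[Theorem~1.4]{BS}.

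Suppose $\sum r_i>2$, so that $\Gamma$ is indefinite. Here we follow \cite[Section~2]{ACM}. Since $e_0\leq-2$, every Legendrian regular fiber has negative twisting \cite{Wu}. By \cite[Proposition~1.7]{CM2}, a tight structure with this property on an indefinite Seifert fibered space has $c^+(\xi)\neq0$ in $HF_{red}(-Y,\mathfrak s_\xi)$. As $-Y$ bounds a negative definite star-shaped plumbing, this group is supported in degrees that differ from the correction term by odd integers \cite[Corollary~1.4]{OS}. But the existence of $W$ makes both the correction term and the degree of $c^+(\xi)$ equal to zero. So this case does not occur.
\end{proof}

\section{Seifert fibered spaces with $e_0=-1$}\label{minus1}

This section proves Theorem~\ref{examples}. Smoothly, $\Sigma(2,3,7)$ bounds a rational homology ball by Fintushel and Stern \cite{FS}. Akbulut and Larson \cite{AL} found further examples by attaching $2$-handles to a rational homology circle bounded by $0$-surgery on the figure-eight knot. We follow the same plan with Liouville domains. Throughout, $\tau_a$ denotes the right-handed Dehn twist about a curve $a$.

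\subsection{A Liouville rational homology circle}

The domain below is the quotient, by a free involution, of a Liouville domain with two boundary components due to Mitsumatsu \cite{Mitsumatsu} and Geiges \cite{Geiges}. Its boundary is the link of a cusp singularity \cite{Kasuya}. Kasuya and Oba \cite{KO} obtain fillings of such links by capping off one of the two boundary components instead.

\begin{lemma}\label{W0}
Let $P_1$ be a torus with one hole, let $a\subset P_1$ be a nonseparating curve, and let $\gamma$ be parallel to $\partial P_1$. The contact structure supported by the open book $(P_1,\tau_a\tau_\gamma)$ has a Liouville filling $W_0$ such that:
\begin{enumerate}
\item $\chi(W_0)=0$;
\item the map $H_1(P_1;\Q)\to H_1(W_0;\Q)$ is onto and sends $a$ to zero;
\item $W_0$ has a connected double cover that is trivial over $\partial W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
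Let $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ act on $T^2$. Its eigenvalues are $\varphi>1$ and $-1/\varphi$. Let $x,y$ be linear coordinates along the eigendirections. The induced action on $T^*T^2$ preserves the Liouville form $p\,dx+q\,dy$ and sends $(p,q)$ to $(p/\varphi,-\varphi q)$. It is free and properly discontinuous on $\{p>0\}$. Put
\[
W_0=\{p>0,\ |pq|\leq1\}/\langle A\rangle .
\]
This is compact, and the Liouville field $p\,\partial_p+q\,\partial_q$ points outward along its boundary. The boundary $\{p>0,\ pq=1\}/\langle A^2\rangle$ is the torus bundle with monodromy $A^2$, which has trace $3$.

The domain $W_0$ is an interval bundle over the mapping torus of $A$, which gives (1). Dividing by $A^2$ instead of $A$ gives (3). Since $1$ is not an eigenvalue of $A$, the group $H_1(W_0;\Q)\cong\Q$ is detected by the projection to the circle. So $H_1(\partial W_0;\Q)$ maps onto it.

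The open book $(P_1,\tau_a\tau_\gamma)$ bounds a Lefschetz fibration with one singular fiber, in which both $a$ and $\gamma$ collapse. This is a neighborhood of a nodal sphere of self-intersection $-1$, that is, the positive self-plumbing of a disk bundle of Euler number $-3$. Its boundary is a torus bundle with monodromy of trace $3$, and all such matrices are conjugate in $SL_2(\Z)$.

Up to contactomorphism, this torus bundle has only one tight contact structure without Giroux torsion \cite{Giroux, Honda2}. The structure on $\partial W_0$ and the one supported by the open book are both strongly fillable, so neither has torsion \cite{Gay}. Hence they agree. Finally, the first homology of a page maps onto that of the $3$-manifold, and the twist $\tau_a$ makes $a$ null-homologous. This gives (2).
\end{proof}

\subsection{Gluing along pages}

Let $P$ be a compact oriented surface with parametrized boundary circles. Let $\phi$ be an orientation-preserving diffeomorphism of $P$ that respects the parametrizations but may permute the circles. Write $M(P,\phi)$ for the mapping torus of $\phi$, Dehn filled along the closed curves traced by boundary points. If $\phi$ fixes the boundary, this is the usual open book.

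A surface in a contact $3$-manifold is a \emph{Liouville hypersurface} if some contact form restricts to a Liouville form on it. A slightly shrunken page of a supporting open book is an example, and its Liouville form can be prescribed.

\begin{theorem}[Avdek 2021, \cite{Avdek}]\label{sum}
Suppose a Liouville surface $(P,\eta)$ embeds as a Liouville hypersurface in the boundaries of two $4$-dimensional Liouville domains $W_1$ and $W_2$. Joining them by a handle $P\times D^2$ along neighborhoods of the two copies of $P$ gives a Liouville domain homotopy equivalent to $W_1\cup_PW_2$. If both copies are pages of supporting open books, the new boundary is supported by the open book with the composed monodromy.
\end{theorem}

The new boundary is obtained by removing the two neighborhoods $P\times[-1,1]$ and gluing the complements together. In an open book with monodromy $\psi$, the complement of such a neighborhood is again a product. So if the two copies are pages of this open book and of any $M(P,\phi)$, the effect is to cut $M(P,\phi)$ along a page and reglue by $\psi$. The new boundary is then $M(P,\psi\phi)$ as an oriented manifold.

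We will also use the following observation. If a compact connected oriented $4$-manifold has connected boundary and $b_1=0$, then $b_3=0$ by duality. It is therefore a rational homology ball as soon as $\chi=1$.

\subsection{Surgeries on the trefoil}

We first describe $Y_m$ in the form $M(P,\phi)$. Let $P$ be $\R^2/\Z^2$ with small round holes centered at $z_i=(i/m,0)$ for $1\leq i\leq m$, with boundaries parametrized by angle. Let $\rho$ be the translation by $(1/m,0)$. Let $\Delta$ be a thin disk around the segment $[1/m,1]\times\{0\}$ containing all the holes, and put $\gamma=\partial\Delta$.

Let $a$ be the circle $\{x=1/(2m)\}$ and $b$ the circle $\{y=1/2\}$. Both miss $\Delta$. Let $b'$ be a curve running once around the torus near $\{y=0\}$, passing above the hole at $z_1$ and below all the others.

\begin{lemma}\label{monodromy}
$M(P,\tau_a\tau_\gamma\tau_{b'}\rho)$ is the result of $-m^2/(m^2-m+1)$ surgery on the right-handed trefoil.
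\end{lemma}

\begin{proof}
We describe mapping classes by motions of the holes, in which the holes are translated and never rotated. Let $\beta$ be the following motion inside $\Delta$. The hole at $z_i$ moves along the axis to $z_{i+1}$ for $i<m$, while the hole at $z_m$ moves left to $z_1$, passing below the others. As a braid, $\beta$ has $m-1$ negative crossings, and $\beta^{-m}$ is the full twist.

The motion $\rho$ is homotopic to $\beta$ followed by a push of the hole at $z_1$ once around the torus, to the right and below the other holes. The parallel curve on the right of this loop is isotopic to $b$, and the one on the left is $b'$. So the push equals $\tau_{b'}^{-1}\tau_b$. Hence $\tau_{b'}\rho=\tau_b\beta$, and
\[
\tau_a\tau_\gamma\tau_{b'}\rho=(\tau_a\tau_b)(\tau_\gamma\beta).
\]
The first factor is supported outside $\Delta$, and we take the second to be supported inside $\Delta$.

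Outside $\Delta$, the mapping torus is the exterior of the right-handed trefoil. Its meridian $\mu$ is the suspension direction, and its longitude is $\lambda=-\gamma$.

Inside, we have a surgery on the closed braid $\tau_\gamma\beta$ in $\Delta\times S^1$, which is the $(m,m-1)$-cable of the core. The surgery slope is the framing traced by the boundary points of the holes. The twist $\tau_\gamma$ turns the holes along with the disk, so it contributes $m^2$ to this framing. The motion $\beta$ contributes its writhe $-(m-1)$. The slope is therefore $m(m-1)+1$.

By \cite[Section~7]{Gordon}, this surgery is the same as $(m^2-m+1)/m^2$ surgery on the core. It yields a solid torus with meridian
\[
(m^2-m+1)\gamma+m^2\mu=m^2\mu-(m^2-m+1)\lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
We begin with $Y_m$. Put $\psi=\tau_a\tau_\gamma\tau_{b'}$. The surface $P$ is obtained by adding $m-1$ one-handles to a one-holed torus containing $a$ and $\gamma$. So the open book $(P,\tau_a\tau_\gamma)$ is filled by $W_0$ with $m-1$ Weinstein $1$-handles attached. Legendrian realize the nonseparating curve $b'$ on a page and attach a Weinstein $2$-handle along it. This gives a Liouville filling $W_\psi$ of $(P,\psi)$ with $\chi(W_\psi)=2-m$. By Lemma~\ref{W0}, the map $H_1(P;\Q)\to H_1(W_\psi;\Q)$ is onto and kills $a$ and $b'$.

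The translation $\rho$ generates a free action of $\Z/m$ on $P$, and $P/\rho$ is a one-holed torus. Let $\eta$ be the pullback to $P$ of a Liouville form on $P/\rho$. Give $P\times D^2$ the form $\eta+\frac12r^2d\vartheta$, and divide by the free action generated by $(z,w)\mapsto(\rho^{-1}z,e^{2\pi i/m}w)$. After rounding corners we get a Liouville domain $E$ with boundary $M(P,\rho)$, in which the page $P\times\{1\}$ is a Liouville hypersurface. The domain $E$ deformation retracts to $P/\rho$, and the inclusion of the page becomes the covering map.

Join $W_\psi$ and $E$ along pages, using Theorem~\ref{sum}. The result is a Liouville domain $W$, whose boundary is $M(P,\psi\rho)=Y_m$ by Lemma~\ref{monodromy}. We have
\[
\chi(W)=\chi(W_\psi)+\chi(E)-\chi(P)=(2-m)-1+m=1.
\]
By the Mayer--Vietoris sequence, $H_1(W;\Q)$ is a quotient of $H_1(P/\rho;\Q)\cong\Q^2$ in which the images of $a$ and $b'$ vanish. These images span $\Q^2$, so $b_1(W)=0$. Thus $W$ is a rational homology ball.

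Now consider the Brieskorn spheres. On $P_1$ we have $\tau_a\tau_b\tau_\gamma^k=(\tau_a\tau_b)^{6k+1}$. This is the monodromy of the Milnor open book of the function $z$ on $\{x^2+y^3+z^{6k+1}=0\}$, which supports $\xi_{can}$ by \cite{CNP}. For $k=1$ it is the open book obtained above with $m=1$, so $(\Sigma(2,3,7),\xi_{can})$ has the required filling.

For $k=2$, Lemma~\ref{W0} gives fillings of $(P_1,\tau_a\tau_\gamma)$ and of $(P_1,\tau_b\tau_\gamma)$. Joining them along pages gives a Liouville filling of $(\Sigma(2,3,13),\xi_{can})$ with $\chi=0+0-\chi(P_1)=1$. Its first rational homology is a quotient of $H_1(P_1;\Q)$ in which $a$ and $b$ vanish. So it too is a rational homology ball.

Finally, all of these manifolds are negative surgeries on the right-handed trefoil, and such surgeries are not $L$-spaces; see \cite[Section~8.2]{EOT}.
\end{proof}

\begin{remark}
In each of these fillings $W$, the double cover in Lemma~\ref{W0}(3) extends trivially over the complement of a copy of $W_0$. So $\pi_1(\partial W)\to\pi_1(W)$ is not onto. Every handle decomposition of $W$ therefore needs a $3$-handle, and $W$ admits no Stein structure.
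\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} S.~Akbulut and K.~Larson, \emph{Brieskorn spheres bounding rational balls}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{ACM} A.~Alfieri, A.~Cavallo and I.~Matkovi\v{c}, \emph{Brieskorn spheres and rational homology ball symplectic fillings}, arXiv:2605.13812.

\bibitem{Avdek} R.~Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).

\bibitem{BO} M.~Bhupal and B.~Ozbagci, \emph{The Gompf $\theta$-invariant of canonical contact structures via Legendrian surgery}, arXiv:2605.21152.

\bibitem{BS} M.~Bhupal and A.~I.~Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. 133 (2011).

\bibitem{BdO} F.~Bogomolov and B.~de~Oliveira, \emph{Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. 207 (1997).

\bibitem{CNP} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu, \emph{Milnor open books and Milnor fillable contact $3$-manifolds}, Topology 45 (2006).

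\bibitem{Cavallo} A.~Cavallo, \emph{Mazur manifolds and symplectic structures}, arXiv:2605.15095.

\bibitem{CM1} A.~Cavallo and I.~Matkovi\v{c}, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.

\bibitem{CM2} A.~Cavallo and I.~Matkovi\v{c}, \emph{Heegaard Floer homology and maximal twisting numbers}, arXiv:2604.28162.

\bibitem{ChM} A.~Christian and M.~Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings}, arXiv:1807.03420.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem{Eliashberg} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990).

\bibitem{EOT} J.~B.~Etnyre, B.~Ozbagci and B.~Tosun, \emph{Symplectic rational homology ball fillings of Seifert fibered spaces}, arXiv:2408.09292.

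\bibitem{EOT2} J.~B.~Etnyre, B.~Ozbagci and B.~Tosun, \emph{Complementary legs and symplectic rational balls}, arXiv:2505.04513.

\bibitem{FS} R.~Fintushel and R.~Stern, \emph{A $\mu$-invariant one homology $3$-sphere that bounds an orientable rational ball}, Contemp. Math. 35 (1984).

\bibitem{Fossati} E.~Fossati, \emph{Topological constraints for Stein fillings of tight structures on lens spaces}, arXiv:1906.09162.

\bibitem{Gay} D.~Gay, \emph{Four-dimensional symplectic cobordisms containing three-handles}, Geom. Topol. 10 (2006).

\bibitem{Geiges} H.~Geiges, \emph{Examples of symplectic $4$-manifolds with disconnected boundary of contact type}, Bull. London Math. Soc. 27 (1995).

\bibitem{Ghiggini} P.~Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Giroux} E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

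\bibitem{Gompf} R.~E.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).

\bibitem{Gordon} C.~McA.~Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{Honda1} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem{Honda2} K.~Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000).

\bibitem{Kasuya} N.~Kasuya, \emph{The canonical contact structure on the link of a cusp singularity}, Tokyo J. Math. 37 (2014).

\bibitem{KO} N.~Kasuya and T.~Oba, \emph{Every cusp singularity link admits infinitely many strong symplectic fillings}, arXiv:2607.01991.

\bibitem{Lisca} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{Mitsumatsu} Y.~Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995).

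\bibitem{OO} H.~Ohta and K.~Ono, \emph{Simple singularities and topology of symplectically filling $4$-manifold}, Comment. Math. Helv. 74 (1999).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem{SSW} A.~I.~Stipsicz, Z.~Szab\'o and J.~Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).

\bibitem{Wu} H.~Wu, \emph{Legendrian vertical circles in small Seifert spaces}, Commun. Contemp. Math. 8 (2006).

\end{thebibliography}

\end{document}
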